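# Nested Networks with Anticipated Effort

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players form costly links by mutual consent and then play the linear-quadratic effort game on the resulting network. We determine how strong spillovers can be before pairwise stable networks cease to be nested split graphs. With $n$ equally productive players and spillover parameter $\delta$, they are nested for every $\delta<1/(n-1)$, which is the whole range in which the model is defined. The same holds for any strictly increasing convex benefit from Katz–Bonacich centrality. With arbitrary productivities, stable networks are nested if $\delta n\le 2/3$. If benefits and best responses are also general convex functions, they are nested if $\delta n\le 1/3$. Both constants are best possible: above them, two disjoint cliques can be stable. We also establish nestedness for research alliances in large Cournot markets.

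## 1 Introduction

People who choose collaborators expect them to respond. A scientist who joins a project knows that her coauthor will work harder as a result, and that the extra work will stimulate their common colleagues. The value of the collaboration includes all of these responses.

The standard model of this situation has two stages. Links form first, and then players choose efforts in the game of Ballester, Calvó-Armengol, and Zenou (2006). Equilibrium effort equals Katz–Bonacich centrality, so in the first stage each player weighs a convex function of her centrality against the cost of her links. Which networks are pairwise stable?

The natural candidates are *nested split graphs*, in which neighborhoods are ordered by inclusion. These arise when players treat others' efforts as fixed (Hiller, 2017; Sadler and Golub, 2021), because everyone then prefers the partners who work hardest. Anticipation disrupts this argument. A link inside a dense cluster earns feedback through common neighbors, so the attraction of a partner depends on who is evaluating her. Hellmann (2021) obtains nestedness for centrality payoffs when the spillover parameter $\delta$ is of order $1/n^2$, where this feedback is negligible. The model, however, is defined for all $\delta<1/(n-1)$, and only spillovers of order $1/n$ change efforts by a non-vanishing proportion.

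We resolve the question at this scale. Table 1 gives the answer.

| | Linear-quadratic payoffs | Any increasing convex benefit |
|---|---|---|
| **Equal productivities** | all $\delta<1/(n-1)$ | all $\delta<1/(n-1)$ |
| **Arbitrary productivities** | $\delta n\le 2/3$ | $\delta n\le 1/3$ |

*Table 1: Conditions under which every pairwise stable network is a nested split graph. The constants $2/3$ and $1/3$ cannot be increased. The bottom right entry also allows convex best responses.*

The results reflect two competing forces. Feedback through common neighbors can favor an existing link over a new one. On the other hand, a new link raises the partner's effort, whereas an existing partner's effort already includes this increase. We show that with equal productivities the second force prevails whenever the new partner is at least as central as the old one. The inequality behind this is asymptotically tight at the edge of the admissible range. With unequal productivities the first force can prevail, and a productive pair can separate from a large, less productive group.

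We then apply the method to research alliances among competing firms, where a link also strengthens a rival. Section 7 compares our results with earlier work on the two-stage model.

## 2 Framework

The players are $N=\{1,\dots,n\}$, with $n\ge4$. A network $G$ is a simple undirected graph on $N$ with adjacency matrix $A$. Player $i$ has neighbors $G_i$, degree $d_i$, and productivity $a_i>0$. Given $G$, she chooses effort $x_i\ge0$ and earns
$$a_ix_i-\tfrac12x_i^2+\delta x_i\sum_{j\in G_i}x_j-c\,d_i,$$
where $c\geq 0$ is the cost of a link. We assume throughout that
$$0<\delta<\frac1{n-1}.$$
The upper bound is necessary for an equilibrium to exist on the complete graph. Under it, every network has the unique equilibrium
$$x(G)=Ma,\qquad M=(m_{ij})=(I-\delta A)^{-1}=\sum_{r\ge0}\delta^rA^r,$$
and player $i$ earns $\frac12x_i(G)^2-c\,d_i$. More generally, we study first-stage payoffs
$$\pi_i(G)=f\big(x_i(G)\big)-c\,d_i, \tag{1}$$
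where $f$ is strictly increasing and convex. We call $f(x)=x^2/2$ the **linear-quadratic** case. The case $f(x)=x$ describes players who value centrality itself.

We write $\mathbf 1$ for the all-ones vector, $J=\mathbf 1\mathbf 1^\top$, and $\mathbf e_i$ for the $i$th unit vector. For a real number $t$, let $[t]_+=\max\{t,0\}$.

### 2.1 Solution concept

Fix $G$, and let $w(i,j)$ be the gross value of the link $ij$ to player $i$:
$$w(i,j)=\pi_i(G+ij)-\pi_i(G-ij)+c.$$

**Definition 1** (Jackson and Wolinsky, 1996). The network $G$ is **pairwise stable** if, for all distinct $i$ and $j$:

- $w(i,j)\ge c$ whenever $ij\in G$;
- $w(j,i)<c$ whenever $ij\notin G$ and $w(i,j)>c$.

We say that $i$ **declines** $j$ if $ij\notin G$ and $w(i,j)\le c$. In a pairwise stable network, at least one member of each unlinked pair declines the other.

**Definition 2.** The network $G$ is a **nested split graph** if, for all distinct $i$ and $l$, one of $G_i\setminus\{l\}$ and $G_l\setminus\{i\}$ contains the other.

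These are the threshold graphs of Chvátal and Hammer (1977). A **crossing** is a list $(i,j,k,l)$ of distinct players with $ij,kl\in G$ and $ik,jl\notin G$. By Definition 2, a graph is a nested split graph exactly when it has no crossing. If $(i,j,k,l)$ is a crossing, so are $(j,i,l,k)$, $(k,l,i,j)$, and $(l,k,j,i)$.

### 2.2 Ordinal conditions

Sadler and Golub (2021, Theorem 1) derive nestedness when players agree on a ranking of partners and higher-ranked players are also more eager to link. They formalize these properties through conditions called consistency and alignment. We need a variant in which eagerness is compared only for some triples.

An **inversion** is a triple $(i;j,k)$ of distinct players with $ij\in G$, $ik\notin G$, and $x_k\ge x_j$.

**Lemma 1.** *Let $G$ be pairwise stable. Suppose there are numbers $(\zeta_h)_{h\in N}$ such that every inversion $(i;j,k)$ satisfies*

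- **(C)** $w(i,k)>w(i,j)$;
- **(A)** $w(k,i)>w(j,i)$, *provided that $\zeta_i\le\zeta_j$.*

*Then $G$ is a nested split graph.*

*Proof.* Suppose $(i,j,k,l)$ is a crossing, labeled so that $k$ declines $i$. If $x_i\ge x_l$, then (C) applied to $(k;l,i)$ gives $w(k,i)>w(k,l)\ge c$, which is impossible. Hence $x_l>x_i$, and $(j;i,l)$ is an inversion. By (C) we have $w(j,l)>c$, so $l$ declines $j$. Repeating the first step for $l$ gives $x_k>x_j$, so $(i;j,k)$ is also an inversion.

If $\zeta_i\le\zeta_j$, then (A) applied to $(i;j,k)$ gives $w(k,i)>c$. Otherwise, (A) applied to $(j;i,l)$ gives $w(l,j)>c$. Both are contradictions. ∎

The proof does not use the form (1), so the lemma also applies to the payoffs in Sections 4.2 and 5.

### 2.3 The effect of one link

Let $G'$ be obtained from $G$ by adding or deleting $uv$, and let $x'=x(G')$. Here and below, upper signs refer to an addition and lower signs to a deletion. Since $(I-\delta A)x'=a\pm\delta(x'_v\mathbf e_u+x'_u\mathbf e_v)$, we have
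$$\Delta_u:=\pm(x'_u-x_u)=\delta\,(m_{uu}x'_v+m_{uv}x'_u). \tag{2}$$
The matrix $M$ in (2) is that of the original network $G$. It is symmetric and entrywise at least $I$, so $\Delta_u\ge\delta x'_v$. The series for $M$ also shows that adding links weakly raises all efforts.

## 3 Stable graphs with equal productivities

Our first result places no further restriction on $n$, $\delta$, $c$, or $f$.

**Theorem 1.** *Suppose payoffs have the form (1) and all players are equally productive. Then every pairwise stable network is a nested split graph.*

Rescaling the argument of $f$, we may take $a=\mathbf 1$. Consider players $j$ and $k$, with $k$ at least as central as $j$. Player $j$ can still have two advantages. She may be closer to a third player $i$, as measured by $m_{ij}-m_{ik}$. She may also receive more feedback from her own effort, as measured by $m_{jj}-m_{kk}$. The main step bounds the two advantages together.

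**Lemma 2.** *Let $x=M\mathbf 1$, and let $i,j,k$ be distinct players with $x_k\ge x_j$. Then*
$$[m_{ij}-m_{ik}]_++[m_{jj}-m_{kk}]_+<2\delta .$$

*Proof.* See Appendix.

Entries of $M$ can be arbitrarily large, so the lemma depends on cancellation. The vector $M(\mathbf e_j-\mathbf e_k)$ has a nonpositive sum, which means that its positive mass is at most its negative mass. One of the two signs occupies at most half of the players, and within half of the players feedback can at most double a shock.

*Proof of Theorem 1.* We apply Lemma 1 with $\zeta=x$. Since $f$ is convex and strictly increasing,
$$f(p+\Delta^+)-f(p)>f(q)-f(q-\Delta^-)\quad\text{if } p\ge q \text{ and } \Delta^+>\Delta^-\ge0. \tag{3}$$
Fix an inversion $(i;j,k)$. Put $x^+=x(G+ik)$ and $x^-=x(G-ij)$, and let $\Delta^+=x^+-x$ and $\Delta^-=x-x^-$.

For (C), note that $x_k^+-x_j^-\ge\Delta_k^++\Delta_j^-\ge2\delta x_i^-$. By (2) and Lemma 2,
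$$\Delta_i^+-\Delta_i^-=\delta\big[m_{ii}(x_k^+-x_j^-)+m_{ik}x_i^+-m_{ij}x_i^-\big]\ge\delta x_i^-\big[2\delta-(m_{ij}-m_{ik})\big]>0.$$
Now (3) gives (C).

For (A), suppose $x_i\le x_j$, and put $H=\Delta_k^+-\Delta_j^-$. By (2) and $x_k^+\ge x_j^-$,
$$H\ge\delta\big[m_{kk}(\Delta_i^++\Delta_i^-)-(m_{jj}-m_{kk})x_i^--(m_{ij}-m_{ik})x_j^-\big].$$
We have $\Delta_i^++\Delta_i^-\ge\delta(x_k^++x_j^-)\ge\delta(2x_j+H)$. Moreover, both $x_i^-$ and $x_j^-$ are at most $x_j$. Lemma 2 therefore gives
$$H>\delta\big[\delta(2x_j+H)-2\delta x_j\big]=\delta^2H.$$
Thus $H>0$, and (3) gives (A). ∎

**Remark 1.** The constant in Lemma 2 is optimal. Let $G$ consist of two cliques of size $n/2$, with $i$ and $j$ in one and $k$ in the other. As $\delta\to1/(n-1)$, the ratio $(m_{ij}-m_{ik})/\delta$ tends to $2(1-1/n)^2$.

## 4 Consequences of unequal productivities

When productivities differ, equal effort no longer implies comparable network positions. One player may work hard because she is productive and another because she belongs to a large clique. The cancellation in Lemma 2 is then unavailable, and the strength of spillovers matters.

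### 4.1 Linear-quadratic payoffs

**Theorem 2.** *Suppose $f(x)=x^2/2$ and $\delta n\le2/3$. For all positive productivities, every pairwise stable network is a nested split graph.*

*Proof.* See Appendix.

This proof treats the four players of a crossing jointly. Bounding the feedback on each link separately would give a smaller constant.

### 4.2 General benefits and best responses

We next allow nonlinear best responses. Suppose equilibrium efforts and first-stage payoffs satisfy
$$y_i=a_i+\delta\sum_{j\in G_i}x_j,\qquad x_i=\varphi(y_i),\qquad \pi_i=f(y_i)-c\,d_i. \tag{4}$$
Here $\varphi:\mathbb R_+\to\mathbb R_+$ is strictly increasing, convex, and $1$-Lipschitz, and $f$ is strictly increasing and convex. The map defining $y$ is a monotone contraction, so $y$ is unique and weakly increases when links are added.

Taking $\varphi(y)=y$ recovers (1). The form (4) also covers effort payoffs $y_ix_i-C(x_i)$ with $C'(0)=0$ and with $C''\ge1$ nonincreasing.

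**Theorem 3.** *Suppose payoffs have the form (4) and $\delta n\le1/3$. For all positive productivities, every pairwise stable network is a nested split graph.*

*Proof.* See Appendix.

### 4.3 Fragmentation above the thresholds

One network shows that both constants are sharp.

**Proposition 1.** *Consider payoffs (1) with $\delta=\theta/n$, where either*

1. *$f(x)=x^2/2$ and $2/3<\theta<1$, or*
2. *$f(x)=x$ and $1/3<\theta<1$.*

*For all sufficiently large $n$, there are two productivity levels and a cost $c>0$ for which the disjoint union of a clique of $n-2$ players and a linked pair is pairwise stable, with strict incentives.*

*Proof.* See Appendix.

In the construction, the pair is about $1/(1-\theta)$ times as productive as everyone else, while efforts in the two groups are almost equal. Members of the large clique work slightly too little to attract the pair. They keep their links to one another because of feedback through common neighbors. If players held efforts fixed when evaluating links, this network could not be strictly pairwise stable (Sadler and Golub, 2021, Corollary 1). The fragmentation is therefore due to anticipation.

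## 5 An application to research alliances

Consider the oligopoly of König, Liu, and Zenou (2019), with identical firms in one market, preceded by a stage of alliance formation. Firm $i$ chooses output $q_i$ and research effort $r_i$ simultaneously. Its price and marginal cost are
$$\bar p-q_i-\rho\sum_{j\ne i}q_j\qquad\text{and}\qquad\bar c-r_i-\psi\sum_{j\in G_i}r_j,$$
where $\bar p>\bar c$, $0\le\rho<1$, and $\psi>0$. Research costs $r_i^2/2$, and each alliance has a fixed cost.

Put $\delta=\psi/(1-\rho)$ and $\gamma=\rho/(1-\rho)$, and maintain $\delta<1/(n-1)$. The first-order conditions give $r=q$ and gross profit $q_i^2/2$. After rescaling output and the link cost, the model becomes
$$(I-\delta A+\gamma J)\,x=\mathbf 1,\qquad \pi_i=\tfrac12x_i^2-c\,d_i. \tag{5}$$
Its solution is $x=b/(1+\gamma\mathbf 1^\top b)>0$, where $b=(I-\delta A)^{-1}\mathbf 1$. This is the only equilibrium because the matrix in (5) is positive definite.

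Outputs are no longer monotone in links, and a firm must account for the business that a stronger partner takes from it. Nestedness survives in large markets.

**Theorem 4.** *For every $\theta\in[0,1)$ there is an $n_0$ with the following property. If payoffs have the form (5), $n\ge n_0$, and $(\delta-\gamma)n\le\theta$, then every pairwise stable network is a nested split graph.*

*Proof.* See Appendix.

In particular, if $\rho\ge\psi$, a single absolute constant $n_0$ works for every admissible spillover and every link cost.

## 6 Discussion

**Existence.** Stable networks exist under (1), by the argument of Hellmann (2013). Equation (2) and convexity of $f$ show that the value of a link weakly increases as other links are added. Start from the empty graph and repeatedly add a link that is worth at least $c$ to both endpoints. No added link later becomes unprofitable, so the process ends at a stable network.

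**Can the prediction be narrowed?** With unequal productivities it cannot. Every nested split graph has positive weights $a_i$ such that $a_ia_j>1$ for linked pairs and $a_ia_j<1$ for unlinked pairs (Chvátal and Hammer, 1977). In the linear-quadratic case, $w(i,j)/\delta\to a_ia_j$ as $\delta\to0$. The graph is therefore stable when $c=\delta$ and $\delta$ is small.

**Stronger solution concepts.** Theorems 1–4 apply to every refinement of pairwise stability, including pairwise Nash stability. The sharpness in Proposition 1 concerns pairwise stability only.

## 7 Related work

**Links before efforts.** The prediction of nestedness in this setting is due to earlier authors. Hellmann and Landwehr (2014) and Hellmann (2021) derive it from general conditions on link externalities, which they verify for Bonacich payoffs with small decay factors. Joshi and Mahmud (2016) obtain nested split graphs in a two-stage linear-quadratic model with local and global interactions. Joshi, Mahmud, and Sarangi (2020) study a version with a second, inherited network.

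Our contribution is to determine where the prediction is valid. We know of no earlier proof for all convex benefits and all admissible $\delta$, and of no earlier counterpart to the sharp thresholds in Section 4. Our account of these papers has not been checked against their full texts, and none of our proofs depends on it.

**Simultaneous links and efforts.** Hiller (2017) and Sadler and Golub (2021) obtain nested split graphs when deviating players do not anticipate the responses of others. Lemma 1 adapts the ordinal argument of the latter paper. In the separable games studied there, a link's value depends only on the two endpoints' actions. Here it depends on the whole network, and most of the work lies in recovering an ordering.

**Other protocols.** König, Tessone, and Zenou (2014) obtain nested split graphs from a dynamic process driven by centrality. Belhaj, Bervoets, and Deroïan (2016) show that a planner chooses them. Arieli, Correia-da-Silva, Hann-Caruthers, and Rubinchik (2026) prove that Nash equilibria are core-periphery networks when identical agents sponsor links unilaterally to maximize walk-based centrality. Their result also covers all $\delta<1/(n-1)$. Their key deviation adds many links at once, without consent, until one neighborhood contains another. Pairwise stability permits only one link at a time, so we must compare players whose neighborhoods are not nested.

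## 8 Final remarks

Anticipating effort gives players a reason to favor partners who are already close to them. Among equally productive players in the linear model, this motive never overturns nestedness. Among unequal players it can, and the spillover level at which it does depends on the curvature of benefits.

Two questions remain open. We do not know whether Theorem 1 extends to convex best responses over the whole admissible range, or whether Theorem 4 holds in small markets.

## A Omitted proofs

### A.1 Proof of Lemma 2

Let $z=M(\mathbf e_j-\mathbf e_k)$ and $\sigma=z_j+z_k$. Then $z_i=m_{ij}-m_{ik}$ and $\sigma=m_{jj}-m_{kk}$. Moreover,
$$z=\mathbf e_j-\mathbf e_k+\delta Az,\qquad \sum_hz_h=x_j-x_k\le0. \tag{6}$$
An off-diagonal entry of $M$ is at most $\delta(n-1)$ times the largest entry in its column. That largest entry is therefore on the diagonal, and $z_j\ge0\ge z_k$. Put $\varepsilon=\delta/(1+\delta)$, so that $\varepsilon n<1$.

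**Case 1: $\sigma\le0$.** Let $P=\sum_h[z_h]_+$ and $R=\sum_h[-z_h]_+$, so that $P\le R$. If $z_h>0$, then (6) gives $z_h\le\mathbb 1_{h=j}+\delta(P-z_h)$, that is,
$$z_h\le(1-\varepsilon)\mathbb 1_{h=j}+\varepsilon P.$$
Suppose $z$ has $p$ positive and $q$ negative entries. Summing gives $P(1-\varepsilon p)\le1-\varepsilon$, and symmetrically $R(1-\varepsilon q)\le1-\varepsilon$. Adding these and using $P\le R$, we obtain $P(2-\varepsilon n)<2$. Hence $P<2$, and $[z_i]_+\le\varepsilon P<2\delta$.

**Case 2: $\sigma>0$.** Partition $U=N\setminus\{j,k\}$ into the sets $U_j,U_k,U_2,U_0$ of players linked to $j$ only, to $k$ only, to both, and to neither. Put
$$s=|U_j|+|U_k|,\qquad t=|U_2|+|U_0|,$$
so that $s+t=n-2$. In this case let $P=\sum_{h\in U}[z_h]_+$, $R=\sum_{h\in U}[-z_h]_+$, and $S=P+\sigma$. By (6), $S\le R$.

For $h\in U$, the contribution of $j$ and $k$ to $(Az)_h$ is $z_j$, $z_k$, $\sigma$, or $0$ on the four sets, respectively. Since $|z_k|\le z_j$, the rearrangement used in Case 1 gives
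$$[z_h]_+\le\begin{cases}\varepsilon(z_j+P)&h\in U_j\\ \varepsilon S&h\notin U_j,\end{cases}\qquad [-z_h]_+\le\begin{cases}\varepsilon(z_j+R)&h\in U_k\\ \varepsilon R&h\notin U_k.\end{cases} \tag{7}$$
Let $p$ and $q$ now count the positive and negative entries in $U$. Summing (7) over those entries yields
$$S(1-\varepsilon p)\le\varepsilon|U_j|z_j+\sigma,\qquad S(1-\varepsilon q)\le R(1-\varepsilon q)\le\varepsilon|U_k|z_j.$$
Add these inequalities and use $2-\varepsilon(n-2)\ge1+2\varepsilon$ to get $(1+2\varepsilon)P\le\varepsilon sz_j$. By (6) and $z_k\le0$, we have $z_j\le1+\delta P$. Since $\delta s<1$, it follows that $P\le\varepsilon s$. Because $\sigma\le z_j$, (7) now gives
$$[z_i]_+\le\varepsilon(z_j+P)\le\varepsilon+\delta P\le\varepsilon+\delta\varepsilon s. \tag{8}$$

Next, add rows $j$ and $k$ of (6):
$$\sigma=\delta A_{jk}\sigma+\delta\Big(\sum_Uz_h+\sum_{U_2}z_h-\sum_{U_0}z_h\Big). \tag{9}$$
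The first sum equals $-\sigma-(R-S)$. By (7), the other two contribute at most $\varepsilon tS+\varepsilon|U_0|(R-S)$. Since $\varepsilon|U_0|<1$, we conclude that $\sigma\le\delta\varepsilon tS$.

Thus $S\le\varepsilon s+\delta\varepsilon tS$. If $S>1$, this would give $S\le\varepsilon(s+t)S<S$. Hence $S\le1$ and $\sigma\le\delta\varepsilon t$. Combining this with (8),
$$[z_i]_++\sigma\le\varepsilon+\delta\varepsilon(n-2)<2\delta.\qquad∎$$

### A.2 Proof of Theorem 2

**Feedback.** Put $\kappa_{uv}=\delta^2(AMA)_{uv}$. Since $M=I+\delta A+\delta^2AMA$, we have $m_{uu}=1+\kappa_{uu}$, and $m_{uv}=\delta A_{uv}+\kappa_{uv}$ for $u\ne v$. The hypothesis gives $\mathbf 1^\top M\mathbf 1\le n/(1-\delta n)\le2/\delta$. Hence $0\le\kappa_{uv}\le2\delta$. Also, for any players $i,j,k,l$ and any $p,q\ge0$,
$$p(\kappa_{ij}-\kappa_{lj})+q(\kappa_{lk}-\kappa_{ik})\le2\delta\max\{p,q\}. \tag{10}$$
Indeed, the left side equals $\delta^2(A\mathbf e_i-A\mathbf e_l)^\top M(pA\mathbf e_j-qA\mathbf e_k)$, and the two vectors have sup norms at most $1$ and $\max\{p,q\}$.

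**Link values.** We claim that
$$w(u,v)\le\delta\Big[m_{uu}\big(x_ux_v-\tfrac\delta2x_v^2\big)+\kappa_{uv}x_u^2\Big]\quad\text{if }uv\in G, \tag{11}$$
$$w(u,v)>\delta\Big[m_{uu}\big(x_ux_v+\delta x_u^2+\tfrac\delta2x_v^2\big)+\kappa_{uv}x_u^2\Big]\quad\text{if }uv\notin G. \tag{12}$$
For a deletion, $x'_v\le x_v-\delta x'_u$, so (2) gives $\Delta_u\le L:=\delta(m_{uu}x_v+\kappa_{uv}x_u)$. Let $\tau=\delta x_v$. Since $uv\in G$, we have $\tau\le x_u$. Therefore
$$w(u,v)=x_u\Delta_u-\tfrac12\Delta_u^2\le(x_u-\tau)\Delta_u+\tfrac12\tau^2\le(x_u-\tau)L+\tfrac12\tau^2\le x_uL-\tfrac12m_{uu}\tau^2,$$
which is (11). For an addition, $x'_v>x_v+\delta x_u$, so $\Delta_u>\delta[m_{uu}(x_v+\delta x_u)+\kappa_{uv}x_u]$. Substituting into $w(u,v)=x_u\Delta_u+\frac12\Delta_u^2$ gives (12).

Now let $G$ be pairwise stable. If $u$ is linked to $v$ and declines $h$, then $w(u,h)\le w(u,v)$. By (11) and (12),
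$$x_v-x_h>\delta x_u+\delta\,\frac{x_v^2+x_h^2}{2x_u}-(\kappa_{uv}-\kappa_{uh})\frac{x_u}{m_{uu}}. \tag{13}$$
The inequality of arithmetic and geometric means then gives
$$x_v-x_h>\delta(x_v+x_h)-(\kappa_{uv}-\kappa_{uh})\frac{x_u}{m_{uu}}. \tag{14}$$
It follows that $x_h<\max\{x_u,x_v\}$. Otherwise the right side of (14) would be at least $\delta(x_v-x_h)$, which would force $x_v>x_h$.

**Excluding a crossing.** Suppose $(i,j,k,l)$ is a crossing, labeled so that $x_l$ is the largest of the four efforts. By the last observation, $j$ does not decline $l$. So $l$ declines $j$, and $w(l,j)\le c\le w(j,i)$. Apply (11) and (12), using $m_{ll}\ge1$, $1\le m_{jj}\le1+2\delta$, and $x_l\ge x_j$:
$$x_lx_j+\delta x_l^2+\tfrac\delta2x_j^2+\kappa_{lj}x_j^2<(1+2\delta)x_ix_j-\tfrac\delta2x_i^2+\kappa_{ij}x_j^2 .$$
Since $x_i^2+x_j^2\ge2x_ix_j$, this implies
$$x_l-x_i<\delta x_i-\delta\frac{x_l^2}{x_j}+(\kappa_{ij}-\kappa_{lj})x_j. \tag{15}$$

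*Suppose $k$ declines $i$.* Combine (15) with (14) for $(u,v,h)=(k,l,i)$, and then use (10):
$$\delta x_l+\delta\frac{x_l^2}{x_j}<(\kappa_{ij}-\kappa_{lj})x_j+(\kappa_{lk}-\kappa_{ik})\frac{x_k}{m_{kk}}\le2\delta x_l.$$
This contradicts $x_l\ge x_j$.

*Suppose $i$ declines $k$.* Add (13) for $(u,v,h)=(i,j,k)$ and for $(l,k,j)$. By (10), applied to the list $(j,i,l,k)$, the two subtracted feedback terms total at most $2\delta x_l$. Hence
$$x_l-x_i>(x_j^2+x_k^2)\Big(\frac1{2x_i}+\frac1{2x_l}\Big)\ge\frac{x_j^2}{x_l}.$$
On the other hand, (15) gives $x_l-x_i<\delta(x_l-x_l^2/x_j+2x_j)$. With $r=x_l/x_j\geq 1$, we obtain
$$1<\delta\,r(2-r)(1+r).$$
This requires $r<2$, in which case the right side is less than $3\delta\le1/2$. Both cases are impossible, so there is no crossing. ∎

### A.3 Proof of Theorem 3

Let $\lambda_h\in(0,1]$ be the right derivative of $\varphi$ at $y_h$, and let $\Lambda=\operatorname{diag}(\lambda_h)$. In this proof, $M=(I-\delta A\Lambda)^{-1}$.

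Add or delete $uv$, obtaining $x'$ and $y'$. Let $\lambda'_h$ be the slope of the chord of $\varphi$ between $y_h$ and $y'_h$, with $\lambda'_h=\lambda_h$ if these coincide. Put $M'=(I-\delta A\Lambda')^{-1}$. As in (2),
$$\Delta_u:=\pm(y'_u-y_u)=\delta(m'_{uu}x'_v+m'_{uv}x'_u)\ge\delta x'_v .$$
By convexity, $\Lambda'\ge\Lambda$ and $M'\ge M$ entrywise for an addition. The reverse inequalities hold for a deletion.

There are at most $n^{r-1}$ walks of length $r$ between two given players, and $\sum_{r\ge2}(\delta n)^{r-1}\le1/2$. Therefore
$$1\le m_{uu}\le1+\tfrac12\delta\lambda_u,\qquad m'_{uv}\le\tfrac32\delta\lambda'_v\quad(u\ne v).$$
For an addition, $x'_v\ge x_v+\lambda_v\Delta_v>x_v+\delta\lambda_vx_u$. For a deletion, $x'_v=x_v-\lambda'_v\Delta_v\le x_v-\delta\lambda'_vx'_u$. It follows that
$$\Delta_u>\delta(m_{uu}x_v+\delta\lambda_vx_u)\quad\text{if }uv\notin G, \tag{16}$$
$$\Delta_u\le\delta\big(m_{uu}x_v+\tfrac12\delta\lambda_vx_u\big)\quad\text{if }uv\in G. \tag{17}$$

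Take $\zeta_h=x_h/\lambda_h$, and fix an inversion $(i;j,k)$. Then $y_k\ge y_j$ and $\lambda_k\ge\lambda_j$. By (16) and (17), adding $ik$ raises $y_i$ by more than deleting $ij$ lowers it, so (3) gives (C).

If $\zeta_i\le\zeta_j$, then $\lambda_jx_i\le\lambda_ix_j$. Deleting $ij$ therefore lowers $y_j$ by at most
$$\delta\big(x_i+\tfrac12\delta\lambda_jx_i+\tfrac12\delta\lambda_ix_j\big)\le\delta(x_i+\delta\lambda_ix_k).$$
By (16), adding $ik$ raises $y_k$ by strictly more. So (3) gives (A), and Lemma 1 applies. ∎

### A.4 Proof of Proposition 1

Let $\omega=\theta/(1-\theta)$. Fix $\beta\in(2,\omega)$ in the first case and $\beta\in(1,2\omega)$ in the second. Set $x_h=1$ on the pair and $x_h=1-\beta\delta$ on the large clique. For large $n$, these are the equilibrium efforts for the positive productivities $a_h=(1-\delta d_h)x_h$. Implicit constants below depend only on $\theta$ and $\beta$.

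On a clique of size $m$, the block of $M$ is
$$\frac1{1+\delta}\Big(I+\frac{\delta}{1-\delta(m-1)}J\Big).$$
Up to $O(\delta^2)$, the diagonal and off-diagonal entries are thus $1+\omega\delta$ and $(1+\omega)\delta$ in the large clique, and $1$ and $\delta$ in the pair. Entries across the two components vanish.

Efforts in every network are at most $1/(1-\theta)$. Equation (2) first gives $\Delta_u,\Delta_v=O(\delta)$, then $\Delta_u,\Delta_v=\delta+O(\delta^2)$, and finally
$$\Delta_u=\delta\big[m_{uu}(x_v\pm\delta)+m_{uv}\big]+O(\delta^3).$$
The value $w(u,v)$ is $x_u\Delta_u\pm\frac12\Delta_u^2$ in the first case and $\Delta_u$ in the second. Hence $w(u,v)=\delta+\chi\delta^2+O(\delta^3)$, with $\chi$ as follows.

| Link | $f(x)=x^2/2$ | $f(x)=x$ |
|---|---|---|
| Within the large clique | $2\omega-2\beta-\frac12$ | $2\omega-\beta$ |
| Within the pair | $-\frac12$ | $0$ |
| Missing, valued by a member of the pair | $\frac32-\beta$ | $1-\beta$ |

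In each column, the first two entries exceed $(1-\beta)/2$ and the third is below it. Take $c=\delta+\frac12(1-\beta)\delta^2$. For large $n$, every existing link is worth more than $c$ to both endpoints, and every missing link is worth less than $c$ to one endpoint. ∎

### A.5 Proof of Theorem 4

In this proof, $M=(I-\delta A+\gamma J)^{-1}$, so that $x=M\mathbf 1$. The equality in (2) remains valid. Implicit constants depend only on $\theta$, and $n$ is large.

**Step 1: Outputs.** By (5), $x_h\le1+(\delta-\gamma)\sum_gx_g$. Hence $x_h\le1/(1-\theta)$.

Let $B=\sum_hb_h$. From $b_h\le1+\delta(B-b_h)$ we get $b_h\le T:=(1+\delta B)/(1+\delta)$. Since $\delta n/(1+\delta)<1$, we also have $\delta\sum_h(T-b_h)=\delta(nT-B)<1$. Therefore
$$\delta d_hT=(b_h-1)+\delta\sum_{g\in G_h}(T-b_g)\le b_h.$$
As $x$ is proportional to $b$, this gives
$$\delta d_h\le x_h/x_g\quad\text{for all }g,h. \tag{18}$$
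Next, $\gamma x_h\le b_h/B\le\delta+1/B\le3/n$. In particular, $1/B\le3/(nb_h)\le3b_g/(nb_h)$. Thus
$$(\gamma+\delta)x_h=O(1/n),\qquad \gamma x_h\le\delta+\frac{3x_g}{nx_h}\quad\text{for all }g,h. \tag{19}$$

**Step 2: Link values.** The column $m=M\mathbf e_h$ has sum $x_h$, and so
$$m=\mathbf e_h+\delta Am-\gamma x_h\mathbf 1=\mathbf e_h+\delta\big(A-\tfrac12J\big)m+\big(\tfrac\delta2-\gamma\big)x_h\mathbf 1. \tag{20}$$
The entries of $A-\frac12J$ are $\pm\frac12$, and $\delta n/2\le2/3$. By (19) and (20), $\|m\|_1=O(1)$. Using (20) again, every entry of $M-I$ is $O(1/n)$.

Let $\xi=\max\{x_u,x_v\}$. Equation (2) gives $x'_u,x'_v=O(\xi)$, and then $\Delta_u=\delta x_v+O(\delta\xi/n)$, and likewise for $\Delta_v$. Substituting back into (2) and using $w(u,v)=x_u\Delta_u\pm\frac12\Delta_u^2$, we find
$$\frac{w(u,v)}\delta=m_{uu}x_ux_v+(m_{uv}\pm\delta)x_u^2\pm\frac\delta2x_v^2+O\Big(\frac{\delta\xi^2}n\Big). \tag{21}$$

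**Step 3: A version of Lemma 2.** Fix an inversion $(i;j,k)$. Put $D=x_k-x_j\ge0$ and $E=(\gamma+\delta)D+\delta/n$. Define $z$, $\sigma$, $U$, its partition, $s$, and $t$ as in Section A.1. Now
$$z=\mathbf e_j-\mathbf e_k+\delta Az+\gamma D\mathbf 1.$$
By Step 2, each of $z_j-1$, $z_k+1$, and $\sigma$ is $O(1/n)$. Hence $\delta\sum_Uz_h=-\delta(D+\sigma)=O(E)$.

Let $Z=\sum_U|z_h|$. Subtracting $\frac12$ from the entries of $A$ within $U$ gives
$$|z_h-\delta(A_{hj}-A_{hk})|\le\tfrac12\delta Z+O(E)\qquad(h\in U).$$
Summing over $U$ yields $Z\le\delta s+\frac12Z+O(nE)$. Thus $\frac12\delta Z\le\delta^2s+O(E)$.

It follows that $z_i\le\delta+\delta^2s+O(E)$, and that $|z_h|\le\delta+O(E)$ on $U_2\cup U_0$. Equation (9) holds with the extra term $2\gamma D$, so $\sigma\le\delta^2t+O(E)$. In summary,
$$z_i\le\delta(1+\delta s)+O(E),\qquad z_i+[\sigma]_+\le2\delta+O(E). \tag{22}$$
By (19), $Ex_h^2=O\big((x_hD+\delta x_h^2)/n\big)$ for every $h$.

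**Step 4: Condition (C).** Let $\xi=\max\{x_i,x_k\}$. By (21) and (22),
$$\begin{aligned}\frac{w(i,k)-w(i,j)}\delta&=m_{ii}x_iD+(2\delta-z_i)x_i^2+\tfrac\delta2(x_j^2+x_k^2)+O(\delta\xi^2/n)\\&\ge\big(1-O(1/n)\big)x_iD+\delta\Big[(1-\delta s)x_i^2+\tfrac12x_k^2\Big]-O(\delta\xi^2/n).\end{aligned}$$
We have $\delta s<1$, and (18) gives $\delta s\le\delta(d_j+d_k)\le2x_k/x_i$. If $x_k\ge x_i/4$, the square bracket is at least $\xi^2/32$. Otherwise $\delta s\le1/2$, and it is at least $\xi^2/2$. So (C) holds for large $n$.

**Step 5: Condition (A), with $\zeta=x$.** Suppose $x_i\le x_j\le x_k$, and put $W=(w(k,i)-w(j,i))/\delta$. By (21),
$$W=x_i(m_{kk}x_k-m_{jj}x_j)+(m_{ik}+\delta)x_k^2-(m_{ij}-\delta)x_j^2+\delta x_i^2+O(\delta x_k^2/n). \tag{23}$$
Let $K\ge2$ be a constant to be chosen. The implicit constants below do not depend on $K$.

*Suppose $x_k\ge Kx_i$.* Then $2\le b_k\le1/(1-\delta(n-1))$, so $1/n\le2\delta$. By (18), $\delta\le\delta d_i\le x_i/x_k\le1/K$. Row $i$ of (20) and the bounds (19) give
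$$m_{ik}=-\gamma x_k+O(\delta/K),\qquad m_{ij}=\delta-\gamma x_j+O(\delta/K),\qquad\gamma x_k\le\delta+O(\delta/K).$$
Put $\tau=x_j/x_k\in(0,1]$. Substituting into (23) and using $x_i\ge\delta x_k$,
$$\begin{aligned}W&\ge x_iD+\delta x_k^2-\gamma(x_k^3-x_j^3)-\delta x_k^2\,O(1/K+1/n)\\&\ge\delta x_k^2\big[1-\tau+\tau^3-O(1/K+1/n)\big].\end{aligned}$$
Since $1-\tau+\tau^3>1/2$ on $[0,1]$, we can fix $K$, depending only on $\theta$, so that $W>0$ for large $n$.

*Suppose $x_k<Kx_i$.* Rewrite (23) as
$$W=m_{kk}x_iD+(m_{ik}+\delta)(x_k^2-x_j^2)+\big[(2\delta-z_i)x_j^2-\sigma x_ix_j\big]+\delta x_i^2+O(\delta x_k^2/n).$$
The second term is $O(x_kD/n)$. By (22) and $x_i\le x_j$, the square bracket is at least $-O(Ex_j^2)$. Therefore
$$W\ge x_iD+\delta x_i^2-O\big((x_kD+\delta x_k^2)/n\big)\ge(x_iD+\delta x_i^2)\big(1-O(K^2/n)\big),$$
which is positive for large $n$. Thus (A) holds, and Lemma 1 completes the proof. ∎
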